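\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KSC}{\mathrm{KSCore}}
\newcommand{\Even}{\mathrm{Even}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textsc{A short proof of the limit theorem for the critical Karp--Sipser core}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budzinski and Contat proved that the Karp--Sipser core of an Erd\H{o}s--R\'enyi graph with average degree $\e$ has order $n^{3/5}$ vertices, and found the limit law of its degree counts. We give a short, self-contained proof of their theorem, for both the binomial and the uniform model. We remove the leaves in continuous time in Kim's Poisson cloning model, where all the drifts we need can be computed exactly. From the first step to the last, the normalized number of leaves is an explicit function plus a martingale, up to a negligible error. One application of the martingale central limit theorem then gives the limit law.
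\end{abstract}

\section{Introduction}

\paragraph{The Karp--Sipser core.}
Take a finite graph $\mathfrak g$. While it has a leaf, delete a leaf together with its neighbour, and discard isolated vertices along the way. This is the Karp--Sipser algorithm \cite{KS81}. Its output has no vertex of degree less than $2$ and does not depend on the order of the deletions \cite[Appendix]{BG01}. It is called the \emph{Karp--Sipser core} and is written $\KSC(\mathfrak g)$.

\paragraph{The core of a random graph.}
Let $\mathrm G[n,p]$ be the random graph on $\{1,\dots,n\}$ whose edges are present independently with probability $p$, and let $\mathrm G(n,m)$ be a uniform graph on the same set with $m$ edges. The core of $\mathrm G[n,\lambda/n]$ has linear size exactly when $\lambda>\e$ \cite{KS81}, and its size is bounded in probability when $\lambda<\e$ \cite{AFP98}.

\paragraph{The critical regime.}
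For $\lambda=\e$, simulations led Bauer and Golinelli \cite{BG01} to predict a core of size $n^{3/5}$. Budzinski, Contat and Curien \cite{BCC25} established this exponent for a configuration model with degrees at most $3$. Budzinski and Contat \cite{BC24} then settled the Erd\H{o}s--R\'enyi case with the theorem below, which we reprove here. For a graph or multigraph $\mathfrak k$ with $D_i$ vertices of degree $i$, set
\[ \DD_n(\mathfrak k)=\Big(n^{-3/5}D_2,\ n^{-2/5}D_3,\ n^{-1/5}D_4,\ D_5,\ \sum_{i\geq 6}D_i\Big). \]
Let $W$ be a standard Brownian motion started at $0$, let $\vartheta=\inf\{t>0: W_t=t^{-2}\}$, and set
\[ \DD_\infty=\left(\frac{2^{9/5}3^{4/5}}{\e^{3/5}}\vartheta^{-2},\ \frac{2^{16/5}3^{1/5}}{\e^{2/5}}\vartheta^{-3},\ \frac{2^{13/5}3^{3/5}}{\e^{1/5}}\vartheta^{-4},\ \mathrm{Poi}\Big(\frac{48}{5}\vartheta^{-5}\Big),\ 0\right), \]
where the fourth coordinate is Poisson conditionally on $\vartheta$.

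\begin{theorem}[Budzinski--Contat \cite{BC24}]\label{thm:main}
Let $G_n$ be either $\mathrm G[n,\e/n]$, or $\mathrm G(n,m_n)$ with $m_n=\frac{\e}{2}n+O(\sqrt n)$. Then
\[ \DD_n(\KSC(G_n))\xrightarrow[n\to\infty]{(d)}\DD_\infty . \]
In particular, with high probability the core has no vertex of degree $6$ or more. Given its degree counts $(D_i)_{i\geq2}$, the core is a configuration model conditioned to be simple.
\end{theorem}

\paragraph{Ideas of the proof and structure of the paper.}
We give the vertices independent Poisson numbers of half-edges and give each half-edge a uniform height. The half-edges are paired as a horizontal line moves down. When the line is at height $z$, the vertices that still have degree at least $2$ have independent degrees, and these are \emph{exactly} Poisson with parameter $z$ conditioned to be at least $2$. The algorithm thus becomes a Markov chain with explicit rates, in which $z$ serves as time (Section~\ref{sec:chain}).

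In Section~\ref{sec:mart} we compute four drifts and apply second moment bounds. The outcome is that the number $Y$ of half-edges waiting to be removed, which is essentially the number of leaves, satisfies
\[ \frac{Y}{nz^2}=\phi(z)+M+O_\P(n^{-1/2}\log n),\qquad \phi(z)\underset{z\to0}{\sim}\frac{z^2}{48\e},\qquad \langle M\rangle\approx\frac1{2\e nz}, \]
where $\phi$ is explicit and positive and $M$ is a martingale. The terms $\phi(z)$ and $M$ become comparable when $z$ has order $n^{-1/5}$. Both then have order $n^{-2/5}$, which is much larger than the error. In the time scale $t\propto n^{-1/5}/z$, they become $t^{-2}$ and a Brownian motion. This identifies the height at which the line stops, and hence the degrees in the core (Section~\ref{sec:end}).

Section~\ref{sec:back} returns to the Erd\H{o}s--R\'enyi models using two observations. Erasing loops and merging parallel edges never invalidates a leaf removal. Adding isolated edges changes the number of edges without changing the core.

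\paragraph{Comparison with previous works.}
To our knowledge, the proof in \cite{BC24} is the only earlier one. It follows a discrete chain whose transitions are known approximately, through an implicit parameter. It sharpens the estimates of \cite{AFP98} on these transitions, linearizes the drift around the fluid limit with the help of computer algebra, and controls three coupled fluctuation processes scale by scale, following \cite{BCC25}. A conditional version of the limit theorem is then needed to reach simple graphs. None of these steps is required here, and we use no estimate from these papers. Apart from textbook facts, we rely only on the order-independence of the core and on the martingale central limit theorem, which is stated in Section~\ref{sec:end}.

Several ideas are borrowed. The Poisson model and the moving line are Kim's \emph{Poisson cloning model} and \emph{cut-off line algorithm} \cite{Kim08}. Janson and Luczak \cite{JL07,JL08} studied the $k$-core with a closely related continuous-time process and with martingale limit theorems. The function $z^2\phi(z)$ is the fluid limit of the number of leaves computed in \cite{AFP98}. The mechanism that produces $\vartheta$, a rescaled fluctuation hitting a curve, was discovered in \cite{BCC25}. The last assertion of Theorem~\ref{thm:main} follows from a known exchange argument, which appears for instance in \cite{GKSS23}. Our contribution consists of the exact identities of Section~\ref{sec:mart} and the transfer argument of Section~\ref{sec:back}.

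\tableofcontents

\section{A Markov chain in continuous time}\label{sec:chain}

\subsection{Definitions}

\paragraph{The Poisson model.}
A \emph{configuration model} is the multigraph obtained by attaching prescribed numbers of half-edges to the vertices and pairing them uniformly at random. Fix a sequence $\lambda=\lambda_n=\e+O(n^{-1/2})$, and take $n$ so large that $2\leq\lambda\leq3$. Each vertex of $\{1,\dots,n\}$ carries an independent Poisson process of intensity $1$ on $[0,\lambda]$. Its points are the half-edges of the vertex, and their positions are called \emph{heights}. Equivalently, the degrees are i.i.d.\ $\mathrm{Poi}(\lambda)$ and, given the degrees, the heights are i.i.d.\ uniform. Let $N$ be the total number of half-edges, and let $\Even$ be the event that $N$ is even. We do not condition on this event until the end of Section~\ref{sec:end}. The maximal degree $d_{\max}$ satisfies $\E[d_{\max}^2]=O(\log^2n)$.

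\paragraph{The exploration.}
A half-edge is \emph{free} until it is paired. Some vertices will be \emph{killed}, and none is killed initially. A vertex that has not been killed is \emph{heavy} if it has at least two free half-edges, and \emph{light} otherwise. The free half-edges of light or killed vertices are \emph{active}. We write
\begin{gather*}
V=\#\{\text{heavy vertices}\},\qquad Y=\#\{\text{active half-edges}\},\\
K=\#\{\text{free half-edges of killed vertices}\}.
\end{gather*}
At time $s$, a horizontal line is at height $z=z_s=\lambda-s$. As long as $Y>0$, we repeat the following steps.
\begin{enumerate}
\item Select a uniform active half-edge $h$. If $K>0$, select it among those of killed vertices.
\item Wait until the line meets a free half-edge $h'\neq h$, and pair $h$ with $h'$.
\item If $h$ belonged to a light vertex, kill the vertex of $h'$.
\end{enumerate}
Let $\theta$ be the first time at which $Y=0$, and let $\zeta=z_\theta$. If the line reaches $0$ first, which requires $N$ to be odd, set $\zeta=0$. On $\Even$, we pair uniformly the half-edges that are still free at time $\theta$. Let $\GG$ be the multigraph formed by all the pairs. Let $\KK$ be the multigraph formed by the heavy vertices at time $\theta$ and these last pairs.

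Given the degrees and the previous steps, the free half-edges have i.i.d.\ uniform heights below the line. Hence $h'$ is uniform among the free half-edges other than $h$. So, on $\Even$, the multigraph $\GG$ is a configuration model given its degrees.

When $K=0$, the selected half-edge belongs to a leaf of the multigraph formed by the free half-edges. We kill the neighbour of this leaf, and we remove all the edges of that neighbour before selecting another leaf. Thus $\KK$ is the result of a run of the Karp--Sipser algorithm on $\GG$, and $K\leq d_{\max}$ at all times.

Most of the paper is devoted to the following version of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:poisson}
Conditionally on $\Even$, the vector $\DD_n(\KK)$ converges in distribution to $\DD_\infty$.
\end{theorem}

\subsection{The transition rates}

Let $\Ff_s$ record, up to time $s$, the times of the pairings, the status of each vertex, the number of free half-edges of each non-heavy vertex, and the selections made in step~1. It does not record the degrees of heavy vertices. We write $f(z)=\e^z-1-z$.

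\begin{lemma}\label{lem:markov}
At time $0$ and just after each pairing, conditionally on the past, the free half-edges of the heavy vertices form independent Poisson processes on $[0,z]$ conditioned to have at least two points. Independently of them, the active half-edges have i.i.d.\ uniform heights in $[0,z]$. Before time $\theta$, the process $(V,Y,K)$ jumps as follows, where $j$ is the number of other free half-edges at the vertex of $h'$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{vertex of }h' & \text{rate} & \text{jump if }K=0 & \text{jump if }K>0\\ \hline
\text{heavy, } j=1 & Vz/f(z) & (-1,\,0,\,1) & (-1,\,0,\,-1)\\
\text{heavy, } j\geq2 & Vz^j/(j!\,f(z)) & (-1,\,j-1,\,j) & (0,\,-1,\,-1)\\
\text{light} & (Y-K-\ind_{K=0})/z & (0,\,-2,\,0) & (0,\,-2,\,-1)\\
\text{killed} & (K-1)_+/z & & (0,\,-2,\,-2)
\end{array}
\]
The last two rates add up to $(Y-1)/z$.
\end{lemma}

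\begin{proof}
The description holds at time $0$. Assume that it holds at height $z$, and select $h$, which is done independently of the heights. Conditioning on the absence of a pairing down to height $z'<z$ only says that no free half-edge other than $h$ lies in $[z',z]$. For these half-edges, the description therefore holds with $z'$ in place of $z$.

From height $z'$, each active half-edge other than $h$ is met at rate $1/z'$. A given heavy vertex is met, with $j\geq1$ further points below the line, at rate
\[ \frac{\e^{-z'}(z')^j/j!}{\e^{-z'}f(z')}=\frac{(z')^j}{j!\,f(z')}. \]
This gives the rates, and the jumps are read off the definition of the exploration.

When a heavy vertex is met at height $z'$, its other points form a Poisson process on $[0,z']$ conditioned to be nonempty. If the vertex stays heavy, we only learn that there are at least two of them. Otherwise we learn their number, and their heights are i.i.d.\ uniform. The other vertices are unaffected, so the description holds again after the pairing.
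\end{proof}

\section{Martingales and the fluid limit}\label{sec:mart}

\subsection{Exact drifts}

Define $\kappa>0$ by $\kappa^5=1152\,\e$. In this section we fix $T>0$ and stop at time
\[ \sigma=\theta\wedge s_T,\qquad\text{where } s_T \text{ is defined by } z_{s_T}=\kappa n^{-1/5}/T . \]
Implicit constants may depend on $T$ and on the sequence $(\lambda_n)$.

We say that a process $Q$ has \emph{drift} $q$ if $Q_{s\wedge\sigma}-\int_0^{s\wedge\sigma}q_r\,\dd r$ is a martingale. The derivative of the predictable bracket of this martingale is called the \emph{variance rate} of $Q$. It is the sum, over all transitions, of the rate times the squared jump of $Q$. For fixed $n$, all the processes and drifts below are bounded by a constant times $1+N$, so all the martingales are square integrable.

Let $a$ be the time spent so far with a leaf selected, and let $b=a+z$:
\[ a_s=\int_0^s\ind_{K_r=0}\,\dd r,\qquad b_s=\lambda-\int_0^s\ind_{K_r>0}\,\dd r . \]
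Then $0\leq a\leq b\leq\lambda$. We also set
\[ g=\frac{\e^{-a}-\e^{-b}}{z}=\int_0^1\e^{-(1-r)a-rb}\,\dd r . \]
The integral shows that $\e^{-3}\leq g\leq1$ and that the time derivative $\dot g$ satisfies $|\dot g|\leq1$. The four processes we study are
\[ U=\frac{\e^bV}{nf(z)},\qquad y=\frac{Y-1}{nz^2},\qquad H=y+Ug,\qquad J=\frac{K}{nz}+\e^{-a}-\frac b\e . \]
In this notation, a heavy vertex with $j$ further free half-edges is met at rate $nU\e^{-b}z^j/j!$. The total jump rate is therefore $nU\e^{-b}(\e^z-1)+(Y-1)/z=nzH$.

\begin{proposition}[Exact drifts]\label{prop:drift}
The processes $U$ and $H$ have drift $0$, the process $y$ has drift $-U\dot g$, and $J$ has drift
\[ \ind_{K=0}\,(U-1)\,\e^{-a}+\ind_{K>0}\Big(\frac1\e-H+\frac1{nz^2}\Big). \]
\end{proposition}

\begin{proof}
\textsc{Drift of $U$.} If $K=0$, then $V$ decreases by one at rate $Vf'(z)/f(z)$. Since $b$ is constant, the logarithmic time derivative of $\e^b/f(z)$ is $f'(z)/f(z)$. If $K>0$, the rate is $Vz/f(z)$ and the logarithmic derivative is $-1+f'(z)/f(z)=z/f(z)$. In both cases the two contributions cancel.

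\textsc{Drift of $y$ and $H$.} The factor $z^{-2}$ contributes $2y/z$ to the drift of $y$. This is cancelled by the jumps of $Y$ by $-2$, which occur at rate $(Y-1)/z$. The remaining jumps contribute
\[ \frac{U\e^{-b}}{z^2}\sum_{j\geq1}(j-1)\frac{z^j}{j!}=U\e^{-b}\,\frac{z\e^z-\e^z+1}{z^2}\quad\text{if }K=0,\qquad -U\e^{-b}\,\frac{f(z)}{z^2}\quad\text{if }K>0. \]
In the first case, differentiate $g=\e^{-b}(\e^z-1)/z$ with $b$ constant. In the second case, differentiate $g=\e^{-a}(1-\e^{-z})/z$ with $a$ constant. As $\dot z=-1$, both contributions equal $-U\dot g$. Since $Ug$ has drift $U\dot g$, the drift of $H$ is $0$.

\textsc{Drift of $J$.} If $K=0$, the drift of $K/(nz)$ is $U\e^{-b}z^{-1}\sum_j jz^j/j!=U\e^{-a}$, and that of $\e^{-a}-b/\e$ is $-\e^{-a}$. If $K>0$, every jump lowers $K$ by one, and a second unit is lost at rate $(K-1)/z$. The drift of $J$ is then
\[ \frac K{nz^2}-H-\frac{K-1}{nz^2}+\frac1\e . \qedhere \]
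\end{proof}

\subsection{The fluid limit}

We now show that $U\approx1$, $H\approx1/\e$ and $J\approx0$. The last estimate says that $b\approx\e^{1-a}$, so we introduce
\[ \eta=\sup_{s\leq\sigma}\big|b_s-\e^{1-a_s}\big| . \]

\begin{lemma}\label{lem:conc}
Uniformly in $0\leq s\leq s_T$,
\begin{equation}\label{eq:L2}
\E\big[(U_{s\wedge\sigma}-1)^2\big]+\E\big[(H_{s\wedge\sigma}-1/\e)^2\big]=O\Big(\frac1{nz_s^2}\Big).
\end{equation}
Moreover, $\E[\eta]=O(n^{-1/2}\log n)$.
\end{lemma}

\begin{proof}
The variables $V_0$ and $Y_0$ are binomial, with $n$ trials and success probabilities $\e^{-\lambda}f(\lambda)$ and $\lambda\e^{-\lambda}$. Hence $\E[U_0]=1$ and $\E[H_0]=1/\lambda-1/(n\lambda^2)$, and both variances are $O(1/n)$. This gives \eqref{eq:L2} for $s=0$.

Before time $\sigma$ we have $y\geq0$, so $U$ and $y$ are both $O(H)$. By Lemma~\ref{lem:markov}, the variance rates of $V$, $Y$ and $K$ are at most
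\[ nU\e^{-b}\sum_{j\geq1}j^2\frac{z^j}{j!}+4nzy=O(nzH). \]
Since $f(z)\geq z^2/2$, the variance rates of $U$ and $H$ are $O(H/(nz^3))$, and that of $J$ is $O(H/(nz))$. The stopped process $H$ is a martingale and $H_\sigma\geq-1/(nz_{s_T}^2)$, so $\E[H_s\ind_{s<\sigma}]=O(1)$. Integrating the expected variance rates of $U$ and $H$ proves \eqref{eq:L2}.

By Proposition~\ref{prop:drift} and \eqref{eq:L2}, the drift of $J$ at time $s$, multiplied by $\ind_{s<\sigma}$, has $L^1$ norm $O(n^{-1/2}/z_s)$. Also $J_0=1-\lambda/\e=O(n^{-1/2})$. Doob's inequality gives
\[ \E\Big[\sup_{s\leq\sigma}|J_s|\Big]=O\left(\frac1{\sqrt n}+\int_0^{s_T}\frac{\dd s}{\sqrt n\,z_s}+\Big(\int_0^{s_T}\frac{\dd s}{nz_s}\Big)^{1/2}\right)=O\Big(\frac{\log n}{\sqrt n}\Big). \]
Finally, $|b-\e^{1-a}|\leq\e|J|+\e K/(nz)$, and $K/(nz)=O(n^{-4/5}d_{\max})$.
\end{proof}

Together with $b-a=z$, the relation $b\approx\e^{1-a}$ determines $a$ and $b$ in terms of $z$. For $z>0$, define $\beta=\beta(z)$, $w=w(z)$ and $\phi(z)$ by
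\[ \beta+\log\beta=1+z,\qquad w=\frac z{1-\e^{-z}},\qquad \phi(z)=\frac1\e\Big(1-\frac\beta w\Big). \]
Note that $1\leq\beta\leq1+z$ and $w\geq1$. The function $x\mapsto x-\e^{1+z-x}$ has derivative at least $1$, vanishes at $\beta$, and equals $b-\e^{1-a}$ at $b$. Up to time $\sigma$, we thus have $|b-\beta|\leq\eta$, and therefore $|\e^{1-a}-\beta|\leq2\eta$. Since $g=\e^{-a}/w$, we obtain
\begin{equation}\label{eq:fluid}
|b-1|\leq z+\eta\qquad\text{and}\qquad\Big|\frac1\e-g-\phi(z)\Big|\leq\eta .
\end{equation}

\begin{lemma}\label{lem:phi}
We have $\phi(z)>0$ for all $z>0$, and $\phi(z)\sim z^2/(48\e)$ as $z\to0$. In particular, $\phi(z)/z^2$ is bounded away from $0$ and $\infty$ on $(0,3]$.
\end{lemma}

\begin{proof}
Put $u=z/2$, so that $w=u\e^u/\sinh u=u+u\coth u$. Then
\[ (w+\log w)-(\beta+\log\beta)=u\coth u-1-\log\frac{\sinh u}u . \]
The right-hand side tends to $0$ as $u\to0$. Its derivative $1/u-u/\sinh^2u$ is positive, and is equivalent to $u/3$ at $0$. So the right-hand side is positive, and is equivalent to $u^2/6=z^2/24$. Hence $w>\beta$. As $w$ and $\beta$ tend to $1$, where $x+\log x$ has derivative $2$, we also get $w-\beta\sim z^2/48$.
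\end{proof}

\subsection{Fluctuations of the number of leaves}

Let $M_s=y_s-y_0+\int_0^sU_r\dot g_r\,\dd r$ be the martingale part of $y$, stopped at $\sigma$.

\begin{proposition}\label{prop:decomp}
We have
\begin{align}
\E\Big[\sup_{s\leq\sigma}\big|y_s-\phi(z_s)-M_s\big|\Big]&=O(n^{-1/2}\log n),\label{eq:decomp}\\
\E\Big[\sup_{s\leq\sigma}\Big|\langle M\rangle_s-\frac1{2\e nz_s}\Big|\Big]&=O(n^{-9/10}\log n).\label{eq:bracket}
\end{align}
\end{proposition}

\begin{proof}
By the definition of $M$,
\[ y_s-\phi(z_s)-M_s=\Big(y_0+g_0-\frac1\e\Big)+\Big(\frac1\e-g_s-\phi(z_s)\Big)-\int_0^s(U_r-1)\dot g_r\,\dd r . \]
The first term equals $H_0-1/\e+(1-U_0)g_0$, so it is $O(n^{-1/2})$ in $L^1$. The second is at most $\eta$ in absolute value, by \eqref{eq:fluid}. The third is bounded by $\int_0^\sigma|U_r-1|\,\dd r$, whose expectation is $O(n^{-1/2}\log n)$ by \eqref{eq:L2}. This proves \eqref{eq:decomp}.

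Both $\sum_{j\geq1}(j-1)^2z^j/j!$ and $f(z)$ are equal to $\frac{z^2}2(1+O(z))$. So, whether or not $K=0$, Lemma~\ref{lem:markov} shows that the variance rate of $y$ is
\[ \frac{\dd\langle M\rangle}{\dd s}=\frac{U\e^{-b}}{2nz^2}\,(1+O(z))+\frac{4y}{nz^3}. \]
Let $R=\eta+|U-1|+|H-1/\e|$. By \eqref{eq:fluid} and Lemma~\ref{lem:phi}, before time $\sigma$ we have
\[ U\e^{-b}=1/\e+O(z+R)\qquad\text{and}\qquad 0\leq y=H-Ug\leq\phi(z)+R=O(z^2+R). \]
Therefore
\[ \frac{\dd\langle M\rangle}{\dd s}=\frac1{2\e nz^2}+O\Big(\frac1{nz}+\frac R{nz^3}\Big). \]
The main term integrates to $1/(2\e nz_s)+O(1/n)$. By Lemma~\ref{lem:conc}, $\E[R_s\ind_{s<\sigma}]=O(n^{-1/2}z_s^{-1}\log n)$. The integral of the error term up to $\sigma$ thus has expectation $O(n^{-1}\log n+n^{-3/2}z_{s_T}^{-3}\log n)$, which gives \eqref{eq:bracket}.
\end{proof}

\section{The end of the exploration}\label{sec:end}

\subsection{The final height of the line}

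We use the martingale central limit theorem in the following form \cite[Chapter 7, Theorem 1.4]{EK86}. Let $W^n$ be square integrable martingales started at $0$, with continuous predictable brackets. Suppose that for every $t$, we have $\langle W^n\rangle_t\to t$ in probability and $\E[\sup_{r\leq t}|W^n_r-W^n_{r-}|^2]\to0$. Then $W^n$ converges in distribution to a standard Brownian motion, uniformly on compact sets.

\begin{proposition}\label{prop:end}
We have $n^{1/5}\zeta\to\kappa/\vartheta$ in distribution, and $V_\theta=(1+o_\P(1))\,nf(\zeta)/\e$.
\end{proposition}

\begin{proof}
Fix $T>0$. We make the deterministic change of time $t=\kappa n^{-1/5}/z_s$. The exploration starts at $t_n=\kappa n^{-1/5}/\lambda$, which tends to $0$, and ends at $\tau_n=\kappa n^{-1/5}/\zeta$. The time $\sigma$ becomes $\tau_n\wedge T$. Set
\[ c_n=\frac{\kappa^2n^{-2/5}}{48\e},\qquad \phi_n(t)=\frac{\phi(z_s)}{c_n},\qquad W^n_t=-\frac{M_s}{c_n}\qquad(t_n\leq t\leq\tau_n\wedge T). \]
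The formula for $\phi_n$ makes sense for all $t\geq t_n$. By Lemma~\ref{lem:phi}, $\phi_n(t)\to t^{-2}$ locally uniformly on $(0,\infty)$, and $\phi_n(t)\geq ct^{-2}$ for some constant $c>0$. We let $W^n=0$ before $t_n$, and we continue $W^n$ after $\tau_n\wedge T$ with the increments of an independent Brownian motion.

The constant $\kappa$ was chosen so that $1/(2\e nz_s)=c_n^2t$. Since $c_n^2$ has order $n^{-4/5}$, the estimate \eqref{eq:bracket} shows that $\langle W^n\rangle_t\to t$ in probability for all $t$. The jumps of $W^n$ are at most $(d_{\max}+2)/(c_nnz_{s_T}^2)=O(n^{-1/5}(d_{\max}+2))$, which tends to $0$ in $L^2$. Hence $W^n$ converges to a standard Brownian motion. Moreover, \eqref{eq:decomp} gives
\begin{equation}\label{eq:rescaled}
\frac{Y_s}{c_nnz_s^2}=\phi_n(t)-W^n_t+o_\P(1),\qquad\text{uniformly in }t_n\leq t\leq\tau_n\wedge T .
\end{equation}
The left-hand side is nonnegative, and it vanishes at $t=\tau_n$ if $\tau_n<T$.

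Consider a subsequence along which $(W^n,\tau_n\wedge T)$ converges in distribution to some $(W,\tau)$. By Skorokhod's representation theorem, we may assume that this convergence and that of the error in \eqref{eq:rescaled} are almost sure. Then $W_t\leq t^{-2}$ for $0<t<\tau$. If $\tau<T$, then $W^n_{\tau_n}=\phi_n(\tau_n)+o(1)$. In this case the bound $\phi_n(t)\geq ct^{-2}$ forces $\tau>0$, and then $W_\tau=\tau^{-2}$. It follows that
\[ \vartheta\wedge T\leq\tau\leq\inf\{t>0:W_t>t^{-2}\}\wedge T . \]
By the strong Markov property, $W$ exceeds $W_\vartheta$ immediately after time $\vartheta$. Since $t^{-2}$ is decreasing, the infimum above equals $\vartheta$ almost surely. So $\tau_n\wedge T\to\vartheta\wedge T$ in distribution for every $T$. As $0<\vartheta<\infty$ almost surely, the first claim follows.

On $\{\tau_n<T\}$ we have $V_\theta=nU_\sigma\e^{-b_\sigma}f(\zeta)$. Here $U_\sigma\to1$ and $b_\sigma\to1$ in probability, by Lemma~\ref{lem:conc}, \eqref{eq:fluid} and the first claim. Taking $T$ large proves the second claim.
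\end{proof}

\subsection{The degrees in the core}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
We first work without conditioning on $\Even$. We restrict to the event $\{\zeta>0\}$, whose probability tends to $1$. Let $D_i$ be the number of heavy vertices with $i$ free half-edges at time $\theta$, and let $\DD_n$ be the corresponding rescaled vector. On $\Even$, it equals $\DD_n(\KK)$.

By Lemma~\ref{lem:markov}, given $\Ff_\theta$, the $V_\theta$ heavy vertices have independent degrees, equal to $i\geq2$ with probability $\zeta^i/(i!f(\zeta))$. So $D_i$ is conditionally binomial, and Proposition~\ref{prop:end} gives
\[ \E[D_i\mid\Ff_\theta]=(1+o_\P(1))\frac{n\zeta^i}{\e\,i!},\qquad \E\Big[\sum_{i\geq6}D_i\Bigm|\Ff_\theta\Big]=O_\P(n\zeta^6)=o_\P(1). \]
For $i=2,3,4$, the conditional mean tends to infinity, so $D_i=(1+o_\P(1))\,n\zeta^i/(\e\,i!)$ by Chebyshev's inequality. For $i=5$, the success probability tends to $0$ and the conditional mean is tight. The conditional law of $D_5$ is thus at total variation distance $o_\P(1)$ from $\mathrm{Poi}(n\zeta^5/(120\e))$. Therefore
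\[ \DD_n\xrightarrow[n\to\infty]{(d)}\left(\frac{\kappa^2}{2\e}\vartheta^{-2},\ \frac{\kappa^3}{6\e}\vartheta^{-3},\ \frac{\kappa^4}{24\e}\vartheta^{-4},\ \mathrm{Poi}\Big(\frac{\kappa^5}{120\e}\vartheta^{-5}\Big),\ 0\right). \]
Since $\kappa^5=2^73^2\e$, this limit is $\DD_\infty$.

It remains to condition on the parity of $N$, which is that of $\sum_iiD_i$. Let $\mathcal G$ be generated by $\Ff_\theta$ and $(D_i)_{i\geq4}$. Given $\mathcal G$, the variable $D_3$ is binomial with $D_2+D_3$ trials and success probability $p=\zeta/(3+\zeta)\leq1/2$. Hence
\[ \Big|\P(\Even\mid\mathcal G)-\frac12\Big|=\frac12(1-2p)^{D_2+D_3}=o_\P(1), \]
because $p(D_2+D_3)\to\infty$ in probability. We have just seen that $\DD_n$ differs by $o_\P(1)$ from a $\mathcal G$-measurable vector. Conditioning on $\Even$ therefore does not change its limit.
\end{proof}

\section{From the Poisson model to Erd\H{o}s--R\'enyi graphs}\label{sec:back}

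\subsection{Erasing loops and multiple edges}

In this section, the Poisson model is always conditioned on $\Even$. For a multigraph $\mathfrak g$, let $\overline{\mathfrak g}$ be the simple graph obtained by erasing the loops and merging parallel edges.

\begin{lemma}\label{lem:erase}
The vector $\DD_n(\KSC(\overline\GG))$ converges in distribution to $\DD_\infty$.
\end{lemma}

\begin{proof}
A leaf of a multigraph $\mathfrak g$ is a leaf of $\overline{\mathfrak g}$, with the same neighbour, and an isolated vertex stays isolated. Also, the map $\mathfrak g\mapsto\overline{\mathfrak g}$ commutes with the deletion of vertices. The removals that lead from $\GG$ to $\KK$ are thus legal in $\overline\GG$, where they lead to $\overline\KK$. Hence $\KSC(\overline\GG)=\KSC(\overline\KK)$.

Given its degrees, $\KK$ is a configuration model. By Theorem~\ref{thm:poisson}, with high probability its degrees are at most $5$, it has $v\geq\sqrt n$ vertices, and at most $n^{-1/10}v$ of them have degree at least $3$. Condition on such degrees. A given vertex is incident to a loop with probability $O(1/v)$, and to a multiple edge with probability $v\cdot O(1/v^2)$. So there are $O_\P(1)$ vertices incident to a loop or a multiple edge, and with high probability they all have degree $2$.

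On this event, every loop and every multiple edge forms a whole component of $\KK$. In $\overline\KK$, these components become isolated vertices and isolated edges. The algorithm removes them and nothing else. This changes $D_2$ by $O_\P(1)$ and leaves the other counts unchanged.
\end{proof}

Let $\GG(n,m)$ be the multigraph with $m$ edges whose $2m$ endpoints are i.i.d.\ uniform in $\{1,\dots,n\}$. We need three elementary facts about it.
\begin{enumerate}
\item[(i)] Given $N=2m$, the multigraph $\GG$ has the law of $\GG(n,m)$. Indeed, both have multinomial degrees, and both are configuration models given their degrees.
\item[(ii)] Given that it has $m'$ edges, $\overline{\GG(n,m)}$ has the law of $\mathrm G(n,m')$. Indeed, its law is invariant under permutations of the $\binom n2$ pairs of vertices.
\item[(iii)] The expected number of edges lost in passing to $\overline{\GG(n,m)}$ is at most $m/n+m^2/n^2$.
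\end{enumerate}

\subsection{Changing the number of edges}

Lemma~\ref{lem:erase} concerns a mixture of the graphs $\mathrm G(n,m)$, in which $m$ has fluctuations of order $\sqrt n$. To isolate one value of $m$, we show that the law of the core varies continuously on this scale.

\begin{lemma}\label{lem:cont}
Let $m$ and $m'$ be two sequences of the form $\frac\e2n+O(\sqrt n)$, with $m'-m=o(\sqrt n)$. Then the total variation distance between the laws of $\KSC(\mathrm G(n,m))$ and $\KSC(\mathrm G(n,m'))$ tends to $0$.
\end{lemma}

\begin{proof}
Let $I$ and $L$ denote the numbers of isolated vertices and of isolated edges. We first check that, in $\mathrm G(n,m)$ and in $\mathrm G(n,m')$,
\begin{equation}\label{eq:isolated}
I=\e^{-\e}n+O_\P(\sqrt n),\qquad L=\tfrac12\e^{1-2\e}n+O_\P(\sqrt n).
\end{equation}
In $\GG(n,m)$, their means are $n(1-1/n)^{2m}$ and $m(1-1/n)(1-2/n)^{2m-2}$. Adding or deleting an edge changes $I$ and $L$ by at most $2$, so their variances are $O(n)$ by the Efron--Stein inequality. Thus \eqref{eq:isolated} holds in $\GG(n,m)$. By (ii) and (iii), we obtain $\mathrm G(n,m)$ from $\GG(n,m)$ by erasing $O_\P(1)$ edges and adding as many uniform new ones. This proves \eqref{eq:isolated}.

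We may assume that $j=m'-m\geq0$. Let $G^+$ be obtained from $\mathrm G(n,m)$ by adding a uniform matching of $j$ edges between isolated vertices. If there are fewer than $2j$ isolated vertices, which has probability $o(1)$, we add nothing. In both cases the core is unchanged. For a graph $\mathfrak g$ with $m'$ edges, $I$ isolated vertices and $L$ isolated edges, summing over the possible sets of added edges gives
\begin{equation}\label{eq:density}
\P(G^+=\mathfrak g)=\binom{\binom n2}{m}^{-1}\binom Lj\frac{2^j\,j!\,I!}{(I+2j)!}=\binom{\binom n2}{m}^{-1}\,\frac{2^j\,L(L-1)\cdots(L-j+1)}{(I+1)\cdots(I+2j)} .
\end{equation}

Choose $\omega_n$ with $\sqrt n\ll\omega_n\ll n/(j+1)$. Let $\mathcal T$ be the set of graphs with $m'$ edges for which $I$ and $L$ are within $\omega_n$ of the main terms in \eqref{eq:isolated}. Both $G^+$ and $\mathrm G(n,m')$ belong to $\mathcal T$ with high probability. On $\mathcal T$, each of the $3j$ factors in \eqref{eq:density} that depend on $\mathfrak g$ varies by a factor $1+O(\omega_n/n)$. Since $j\omega_n/n\to0$, the probability \eqref{eq:density} is constant on $\mathcal T$ up to a factor $1+o(1)$. Hence $G^+$ and $\mathrm G(n,m')$ are both at total variation distance $o(1)$ from a uniform element of $\mathcal T$.
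\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsc{Convergence.} Let $F:\R^5\to\R$ be bounded and continuous. For $0\leq m\leq\binom n2$, set
\[ \psi_n\Big(\frac{m-\e n/2}{\sqrt n}\Big)=\E\big[F\big(\DD_n(\KSC(\mathrm G(n,m)))\big)\big]-\E[F(\DD_\infty)] . \]
Extend $\psi_n$ to $\R$ by linear interpolation, and by constants outside this range. The functions $\psi_n$ are uniformly bounded. By Lemma~\ref{lem:cont}, they are equicontinuous on compact sets. By the Arzel\`a--Ascoli theorem, it makes sense to consider a locally uniform subsequential limit $\psi$, and we claim that $\psi=0$.

Fix $x\in\R$ and take $\lambda=\e+2x/\sqrt n$. Let $\overline m$ be the number of edges of $\overline\GG$, and let $\xi_n=(\overline m-\e n/2)/\sqrt n$. The variable $N$ is $\mathrm{Poi}(\lambda n)$ conditioned to be even, and $\overline m=N/2-O_\P(1)$ by (i) and (iii). By the local limit theorem for Poisson variables, $\xi_n$ converges to a Gaussian variable with mean $x$ and variance $\e/4$. By (i) and (ii), the graph $\overline\GG$ is uniform given $\overline m$. So Lemma~\ref{lem:erase} says that $\E[\psi_n(\xi_n)]\to0$. Passing to the limit, we get
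\[ \int_\R\psi(u)\exp\big(-2(u-x)^2/\e\big)\,\dd u=0\qquad\text{for all }x\in\R . \]
In other words, the two-sided Laplace transform of $\psi(u)\exp(-2u^2/\e)$ vanishes identically. Hence $\psi=0$.

It follows that $\psi_n\to0$ locally uniformly, which is the desired convergence for $\mathrm G(n,m_n)$. The graph $\mathrm G[n,\e/n]$ has $\frac\e2n+O_\P(\sqrt n)$ edges and is uniform given their number, so the convergence holds for it too.

\textsc{Conditional law.} Let $\mathfrak k$ and $\mathfrak k'$ be simple graphs on the same subset of $\{1,\dots,n\}$, with the same degrees, all at least $2$. If $\KSC(\mathfrak g)=\mathfrak k$, then $\mathfrak k$ is an induced subgraph of $\mathfrak g$, and we may replace it by $\mathfrak k'$. This does not change the neighbourhood of any removed vertex. The same run of the algorithm is therefore legal in the new graph, and it ends at $\mathfrak k'$.

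We obtain a bijection between the graphs with core $\mathfrak k$ and those with core $\mathfrak k'$, which preserves the number of edges. So $\mathfrak k$ and $\mathfrak k'$ are equally likely in both models. Given its vertices and their degrees, the core is thus a uniform simple graph with these degrees, that is, a configuration model conditioned to be simple. Up to relabelling of the vertices, this law depends only on $(D_i)_{i\geq2}$.
\end{proof}

\end{document}
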